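\documentclass[a4paper,parskip=half*]{scrartcl}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rad}{rad}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\DeclarePairedDelimiter\gen{\langle}{\rangle}
\setenumerate[1]{label={(\roman*)}}

\begin{document}

\title{Weakly commuting abelian groups of odd order}
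\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the nilpotency conjecture of Oliveira and Sidki for $d$-generated abelian groups whose order has no prime divisor below $d+2$, and for elementary abelian $p$-groups of rank at most $p+1$, where $p$ is odd. In both cases the nilpotency class is at most 2. The ternary Golay code shows that class 3 occurs for $p=3$ in rank $p+2$.
\end{abstract}

\section{Introduction}

Two finite groups can generate an infinite group, and it is natural to ask how many commutation relations are needed to prevent this. Sidki showed in \cite{Si80} that one relation for each element is enough. Let $H$ and $K$ be groups of the same finite order $n$, and let $f\colon H\to K$ be a bijection with $f(1)=1$. Then the \emph{weak commutativity group}
\[
 G(H,K;f):=\gen{H,K \mid [h,f(h)]=1 \text{ for all } h\in H}
\]
is finite, of order at most $ne^{n-1}$. The map $f$ need not respect the group structures in any way.

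If $f$ is an isomorphism, this group is denoted by $\chi(H)$, and a great deal is known about it. In particular, $\chi(H)$ is nilpotent whenever $H$ is a finite nilpotent group \cite{Si80}. This was extended to finitely generated nilpotent groups in \cite{GRS86}, and we refer to \cite{BK22,SRO26} for recent work. General bijections are much less well understood, because they are not compatible with passing to subgroups. They arise when an abelian $p$-subgroup of a finite group is compared with one of its conjugates, as in the questions surrounding the theorem of Aschbacher, Guralnick and Segev \cite{AGS07}.

In \cite[Conjecture 1]{OS09}, Oliveira and Sidki conjectured that $G(H,K;f)$ is nilpotent for all finite nilpotent groups $H$ and $K$ and for every $f$. They proved that its metabelian quotients are nilpotent if $H$ and $K$ are abelian, and they analysed several special families of bijections. They also verified the conjecture by computer for the elementary abelian groups of orders $2^3$, $2^4$ and $3^3$, by running through all bijections up to equivalence. For order $3^3$, all the resulting groups have class at most 2 and order at most $3^9$. Such an enumeration cannot be continued, since for order $3^4$ there are already more than $10^{33}$ cases. We know of no later work on arbitrary bijections.

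Our main result proves the conjecture, for every bijection, for two infinite families of groups.

\begin{mainthm}\label{main:pos}
Let $H$ and $K$ be abelian groups of order $n$, and let $f\colon H\to K$ be a bijection with $f(1)=1$. Suppose that one of the following holds.
\begin{enumerate}[label={(\alph*)}]
\item Each of $H$ and $K$ can be generated by $d$ elements, and every prime divisor of $n$ is at least $d+2$.
\item $H$ and $K$ are elementary abelian of order $p^k$, where $p$ is an odd prime and $k\le p+1$.
\end{enumerate}
Then $G(H,K;f)$ is nilpotent of class at most 2.
\end{mainthm}

Note that (a) places no restriction on the exponents of $H$ and $K$. In case (b) we also obtain the best possible bound $|G(H,K;f)|\le p^{k(k+3)/2}$, see Corollary~\ref{order}.

One might expect the bound on the class to hold in every rank. It does not, and for $p=3$ it fails in the first rank not covered by Theorem~\ref{main:pos}.

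\begin{mainthm}\label{main:sharp}
Let $H$ and $K$ be elementary abelian of order $3^k$. Then $G(H,K;f)$ is nilpotent of class at most 2 for every $f$ if and only if $k\le4$.
\end{mainthm}

We add two comments on these results.

\begin{enumerate}
\item We do not settle the conjecture in full. In particular, we prove nothing about groups of even order or about non-abelian groups $H$ and $K$. The examples behind Theorem~\ref{main:sharp} are $3$-groups of class 3, so they are consistent with the conjecture. We do not know whether similar examples exist for any $p\ge5$. For $p=2$ the conclusion of Theorem~\ref{main:pos} already fails in rank $p+1$, because $\chi(C_2^k)$ has class $k$ (see \cite{OS09}).

\item The proof does not use a computer. It starts from the observation that linear dependences among the elements $f^{-1}(tb^i)$, $0\le i<p$, force Engel relations $[a,a^b]=1$. Once such a relation holds for a proportion $2/p$ of all $a$, it holds for every $a$. This is enough for (a), and for (b) if $k\le p$. In rank $p+1$ there need not be any dependences. There we first show that the class is at most 3, and then exclude class 3 by studying spaces of singular symmetric matrices.
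\end{enumerate}

\paragraph{Some conventions.}
\begin{itemize}
\item We write $x^y:=y^{-1}xy$, $[x,y]:=x^{-1}x^y$ and $[x,y,z]:=[[x,y],z]$.
\item Elementary abelian $p$-groups are regarded as vector spaces over $\FF_p$. A \emph{point} is a subgroup of order $p$, and a \emph{line} is a subgroup of order $p^2$. The set of points of $V$ is denoted by $\PP(V)$.
\item The Sylow $q$-subgroup of a finite abelian group $A$ is denoted by $A_q$.
\end{itemize}

\section{Weakly commuting pairs}

It is convenient to work with subgroups of a given group instead of presentations.

\begin{defn}
Let $A$ and $B$ be finite abelian subgroups of a group. We call $(A,B)$ a \emph{weakly commuting pair} if there is a bijection $f\colon A\to B$ with $f(1)=1$ and $[a,f(a)]=1$ for all $a\in A$.
\end{defn}

This notion is symmetric in $A$ and $B$. The group $G(H,K;f)$ maps onto $H\times K$, so $H$ and $K$ embed in it. If they are abelian, they form a weakly commuting pair.

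\begin{example}[\textbf{The exterior square example}]\label{ex:ext}
Let $V:=\FF_p^k$, and let $G:=V\times V\times\Lambda^2V$ with multiplication
\[
 (x,y,\omega)(x',y',\omega'):=(x+x',\,y+y',\,\omega+\omega'+x\wedge y').
\]
The commutator of $(x,0,0)$ and $(0,y,0)$ is $(0,0,x\wedge y)$. Hence the two copies of $V$ form a weakly commuting pair, and they generate $G$. This group has class at most 2 and order $p^{k(k+3)/2}$.
\end{example}

\begin{example}[\textbf{The Golay example}]\label{ex:golay}
Let $F:=\FF_{243}$, let $\Tr\colon F\to\FF_3$ be the trace, and put
\[
 T(x,y,z):=\Tr(x^9yz+xy^9z+xyz^9).
\]
This is the symmetric trilinear form studied by Ward \cite{Wa75} in connection with the Mathieu group $M_{11}$. Its contractions $T(x,\cdot,\cdot)$ are known to be singular, see \cite{Go15}. We verify the properties that we need.

Since the trace is invariant under $u\mapsto u^{27}$, we have $\Tr(uz^9)=\Tr(u^{27}z)$. Thus $T(1,y,z)=\Tr\bigl((y+y^9+y^{27})z\bigr)$, which shows that $T\ne0$. If $\eta^{11}=1$, then
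\begin{equation}\label{eq:ward}
 T(\eta,\eta,z)=\Tr\bigl((2\eta^{10}+\eta^{54})z\bigr)=\Tr(3\eta^{10}z)=0\qquad\text{for all } z\in F.
\end{equation}

Let $\varepsilon\in F$ be a primitive 11th root of unity. The vectors $(c_0,\dots,c_{10})\in\FF_3^{11}$ with $\sum c_i\varepsilon^i=0$ form the ternary Golay code, whose minimum distance is 5 (see \cite[Chapters 16 and 20]{MS77}). Therefore the $1+22+220=243$ elements
\[
 0,\qquad \alpha\varepsilon^i,\qquad \alpha\varepsilon^i+\beta\varepsilon^j\quad(i<j),
\]
where $\alpha,\beta\in\{1,-1\}$ and $i,j\in\{0,\dots,10\}$, are distinct. So they exhaust $F$, and we obtain a bijection $f\colon F\to F$ by setting
\[
 f(0):=0,\qquad f(\alpha\varepsilon^i):=\alpha\varepsilon^i,\qquad
 f(\alpha\varepsilon^i+\beta\varepsilon^j):=\alpha\varepsilon^i-\beta\varepsilon^j .
\]
By \eqref{eq:ward} and the symmetry of $T$ we have
\begin{equation}\label{eq:match}
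 T(x,f(x),z)=0\qquad\text{for all } x,z\in F.
\end{equation}

Let $Q$ be the additive group of polynomial functions of degree at most 2 on the $\FF_3$-space $F$. The additive group of $F$ acts on $Q$ by $q^x(v):=q(v+x)$, and $Q\rtimes F$ is a $3$-group of class at most 3. Put $q_y(v):=T(y,v,v)$. Then $y\mapsto q_y$ is a homomorphism from $F$ to $Q$, and
\[
 [q_y,x](v)=2T(x,y,v)+T(x,y,x),\qquad [q_y,x,z](v)=2T(x,y,z).
\]
By \eqref{eq:match}, the element $x$ commutes with $q_{f(x)}$. Hence $x\mapsto x$ and $y\mapsto q_y$ define a homomorphism $G(F,F;f)\to Q\rtimes F$. As $T\neq0$, its image has class exactly 3.
\end{example}

\section{The main result}

The following theorem is proved in Section~\ref{sec:final}.

\begin{thm}\label{pairs}
Let $(A,B)$ be a weakly commuting pair which satisfies one of the following.
\begin{enumerate}[label={(\alph*)}]
\item Each of $A$ and $B$ can be generated by $d$ elements, and every prime divisor of $|A|$ is at least $d+2$.
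\item $A$ and $B$ are elementary abelian of order $p^k$, where $p$ is odd and $k\le p+1$.
\end{enumerate}
Then $\gen{A,B}$ is nilpotent of class at most 2.
\end{thm}

\begin{remark}[Deduction of Theorems~\ref{main:pos} and \ref{main:sharp}]
Theorem~\ref{main:pos} is Theorem~\ref{pairs} for the pair $(H,K)$ in $G(H,K;f)$. It gives the case $k\le 4$ of Theorem~\ref{main:sharp}. For $k\ge5$, let $F$ and $f$ be as in Example~\ref{ex:golay}, and put $H=K:=F\times\FF_3^{k-5}$. Then $G(H,K;f\times\mathrm{id})$ maps onto $G(F,F;f)$, and so it has a quotient of class 3.
\end{remark}

\begin{cor}\label{order}
In case (b) we have $|\gen{A,B}|\le p^{k(k+3)/2}$, and this bound is attained.
\end{cor}

\begin{proof}
By Theorem~\ref{pairs}, the derived subgroup of $\gen{A,B}$ is a quotient of $(A\otimes B)/R$, where $R$ is spanned by the tensors $a\otimes f(a)$. Choose subgroups $1=U_0<U_1<\dots<U_k=A$. The tensors with $a\in U_j\setminus U_{j-1}$ lie in $U_j\otimes B$. Their images in $(U_j/U_{j-1})\otimes B\cong B$ span the subgroup generated by $f(U_j\setminus U_{j-1})$. This subgroup has more than $p^{j-1}$ elements, so its dimension is at least $j$. Thus $\dim R\ge k(k+1)/2$, and the derived subgroup has order at most $p^{k(k-1)/2}$. Its index is at most $p^{2k}$, which gives the bound. Example~\ref{ex:ext} attains it.
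\end{proof}

\section{Engel sets}

In this section, $A$ and $B$ are finite abelian subgroups of odd order of a group $G=\gen{A,B}$.

\begin{defn}
The \emph{Engel set} of $b\in B$ is $E(b):=\{a\in A\mid [a,a^b]=1\}$.
\end{defn}

Clearly $E(b)$ is closed under taking powers. We first explain why it suffices to study these sets.

\begin{lemma}\label{engel}
If $[a,a^b]=1=[b,b^a]$ for all $a\in A$ and $b\in B$, then $G$ has class at most 2.
\end{lemma}

\begin{proof}
Fix $b\in B$. The conjugates $b^a$ with $a\in A$ commute with each other, so they generate an abelian group $M$ of odd order. We regard $M$ as a $\ZZ A$-module generated by $b$. The element $[b,a]=(a^b)^{-1}a$ commutes with $a$, that is, $b(a-1)^2=0$. As $\ZZ A$ is commutative, $(a-1)^2$ annihilates $M$ for every $a\in A$.

Let $a,a'\in A$, and put $u:=a-1$ and $v:=a'-1$. On $M$ we have
\[
 0=(aa'-1)^2=(u+v+uv)^2=2uv .
\]
Hence $uv=0$ on $M$, and so $[b,a,a']=1$. Thus $A$ centralizes every commutator $[b,a]$. By symmetry so does $B$, and $G/Z(G)$ is abelian.
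\end{proof}

The next lemma is essentially \cite[Proposition 1]{OS09}.

\begin{lemma}\label{three}
If $u$, $v$ and $uv$ lie in $E(b)$, then $\gen{u,v}\subseteq E(b)$.
\end{lemma}

\begin{proof}
The subgroups $P:=\gen{u,v^b}$ and $Q:=\gen{v,u^b}$ centralize each other. Therefore
\[
 [u^iv^j,(u^iv^j)^b]=[u^i,(v^b)^j]\,[v^j,(u^b)^i]\qquad\text{for all } i,j\in\ZZ.
\]
For $i=j=1$ this gives $c:=[u,v^b]=[v,u^b]^{-1}\in P\cap Q$. So $c$ is central in both $P$ and $Q$, and the right-hand side equals $c^{ij}c^{-ij}=1$.
\end{proof}

\begin{lemma}\label{gap}
Let $p$ be an odd prime such that every prime divisor of $|A|$ is at least $p$. Let $U\le A$ and $b\in B$. If $|U\cap E(b)|\ge 2|U|/p$, then $U\subseteq E(b)$.
\end{lemma}

\begin{proof}
Suppose that $a\in U\setminus E(b)$, and let $a'\in U$. We claim that $a'a^i\in E(b)$ for at most two indices $0\le i<p$. Indeed, if $i,j,l$ are three such indices, then $E(b)$ contains
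\[
 u:=(a'a^i)^{l-j},\qquad v:=(a'a^j)^{i-l}\qquad\text{and}\qquad uv=(a'a^l)^{i-j}.
\]
The differences of the indices are coprime to $|A|$. Hence $\gen{u,v}$ contains $a'a^i$ and $a'a^j$, and therefore $a$. This contradicts Lemma~\ref{three}.

For $a'=1$, only the index $i=0$ occurs. Summing over all $a'\in U$ yields $p\,|U\cap E(b)|<2|U|$.
\end{proof}

The following observation is our source of elements of $E(b)$.

\begin{lemma}\label{key}
Let $x,y\in A$ and $s,t\in B$ with $[x,s]=1=[y,t]$. Then $[x^b,y^{b'}]=1$ for all $b,b'\in\gen{s,t}$.
\end{lemma}

\begin{proof}
Write $b=s^it^j$ and $b'=s^lt^m$, and put $g:=s^lt^j$. Then $x^b=x^g$ and $y^{b'}=y^g$.
\end{proof}

\begin{prop}\label{fewgens}
Let $(A,B)$ be a weakly commuting pair as in Theorem~\ref{pairs}\,(a). Then $A_q\subseteq E(b)$ for every prime $q$ and every $b\in B$.
\end{prop}

\begin{proof}
We may assume $A\ne1$. Let $p$ be the smallest prime divisor of $|A|=|B|$. For $t\in B$, let $y(t)\in A_q$ be the $q$-part of $f^{-1}(t)$. It commutes with $t$, and all fibres of the map $y\colon B\to A_q$ have the same size.

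Fix $t$, and put $y_i:=y(tb^i)$ for $0\le i<p$. If $i\ne j$, then $b\in\gen{tb^i,tb^j}$, so $y_j$ commutes with $y_i^b$ by Lemma~\ref{key}. Consequently $y_i\in E(b)$ whenever $y_i\in\gen{y_j\mid j\ne i}$.

The $q$-group $\gen{y_0,\dots,y_{p-1}}\le A$ can be generated by $d$ elements. By the Burnside basis theorem it is generated by at most $d$ of the $y_i$. Hence $y_i\in E(b)$ for at least $p-d\ge2$ indices $i$. Averaging over $t$ gives $|A_q\cap E(b)|\ge2|A_q|/p$, and Lemma~\ref{gap} applies.
\end{proof}

\section{Elementary abelian pairs}

Throughout this section, $(A,B)$ is a weakly commuting pair of elementary abelian groups of order $p^k$, where $p$ is odd and $2\le k\le p+1$. We put $G:=\gen{A,B}$. Our aim is to show that $G$ has class at most 3. As in \cite{OS09}, we first pass from elements to points.

\begin{lemma}\label{points}
There is a bijection $\varphi\colon\PP(B)\to\PP(A)$ such that $t$ centralizes $\varphi(t)$ for all $t\in\PP(B)$.
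\end{lemma}

\begin{proof}
Join $\gen{a}$ to $\gen{f(a)}$ by an edge for each $1\neq a\in A$. The resulting bipartite multigraph is regular of degree $p-1$, so it has a perfect matching by Hall's theorem.
\end{proof}

\begin{nota}
Fix $1\neq b\in B$. An element of $A$ is \emph{good} if it lies in $E(b)$, and \emph{bad} otherwise. Let $\Pi$ be a line of $B$ containing $b$, with points $t_0=\gen b,t_1,\dots,t_p$. We choose a generator $x_i$ of $\varphi(t_i)$ and set
\[
 L_i:=\gen{x_i^g\mid g\in\Pi}\qquad(0\le i\le p).
\]
We call $\Pi$ \emph{free} if $x_0,\dots,x_p$ are linearly independent. In this case $k=p+1$, and the $x_i$ form a basis of $A$. Finally, $S_\Pi$ denotes the set of the $p(p-1)$ non-trivial elements of $\varphi(t_1),\dots,\varphi(t_p)$.
\end{nota}

The sets $S_\Pi$ partition $A\setminus\varphi(\gen b)$. All elements of $\varphi(\gen b)$ commute with $b$, and so they are good.

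\begin{lemma}\label{lines}
Let $\Pi$ be a line containing $b$.
\begin{enumerate}
\item The groups $L_0,\dots,L_p$ centralize each other.
\item If $\Pi$ is not free, then at least two of $x_1,\dots,x_p$ are good.
\item If $\Pi$ is free, then $|A:C_A(a^b)|\le p$ for all $a\in S_\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any two of the $t_i$ generate $\Pi$, so (i) follows from Lemma~\ref{key}. In particular $C_A(x_i^b)$ contains all $x_j$ with $j\ne i$, which gives (iii). It also shows that every member of a minimal dependent subset of $\{x_0,\dots,x_p\}$ is good. Such a subset has at least three members, because the points $\varphi(t_i)$ are distinct. This proves (ii).
\end{proof}

\begin{prop}\label{central}
We have $[a,a^b]\in Z(G)$ for all $a\in A$ and $b\in B$.
\end{prop}

\begin{proof}
We may assume that $E(b)\neq A$, and in particular $b\ne1$. Then $|E(b)|<2|A|/p$ by Lemma~\ref{gap}. Hence there is a line $\Pi$ containing $b$ for which at most one of $x_1,\dots,x_p$ is good. By Lemma~\ref{lines}\,(ii) it is free. We fix this line and put
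\[
 I:=\{i\mid x_i\text{ is bad}\},\qquad z_i:=[x_i,x_i^b]\quad(i\in I).
\]
Thus $p-1\le|I|\le p$.

Let $a=\prod x_i^{\lambda_i}$ and $a'=\prod x_i^{\mu_i}$, with exponents in $\FF_p$. By Lemma~\ref{lines}\,(i) we have
\begin{equation}\label{eq:prod}
 [a',a^b]=\prod_{i\in I}g_i,\qquad\text{where}\quad g_i:=[x_i^{\mu_i},(x_i^b)^{\lambda_i}]\in L_i .
\end{equation}
Here $g_i=1$ if and only if $\lambda_i\mu_i=0$. Suppose that $[a',a^b]=1$. Then each $g_i$ lies in the product of the $L_j$ with $j\ne i$, so it is central in $L_i$. If moreover $\lambda_i\mu_i\ne0$, it follows that $\gen{x_i,x_i^b}$ has class 2. We record the consequence:
\begin{equation}\label{eq:star}
 \text{if } [a',a^b]=1,\ i\in I \text{ and } \lambda_i\mu_i\neq0,\text{ then } z_i \text{ has order } p \text{ and } g_i=z_i^{\lambda_i\mu_i}.
\end{equation}

We claim that the groups $\gen{z_i}$, $i\in I$, all coincide. Suppose not. Call $a$ \emph{mixed} if there are $i,j\in I$ with $\gen{z_i}\ne\gen{z_j}$ and $\lambda_i\lambda_j\ne0$. In this case \eqref{eq:prod} and \eqref{eq:star} show that $C_A(a^b)\cap\gen{x_i,x_j}=1$. So $C_A(a^b)$ has index at least $p^2$ in $A$. By Lemma~\ref{lines}\,(iii), the element $a$ lies in $S_{\Pi'}$ for some line $\Pi'$ which is not free. Let $\nu$ be the proportion of mixed elements in $A$, and let $\gamma$ be the proportion of good elements. Then Lemma~\ref{lines}\,(ii) yields
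\begin{equation}\label{eq:dens}
 \gamma\ge 2\nu/p .
\end{equation}

Now fix $i,j\in I$ with $\gen{z_i}\ne\gen{z_j}$. Clearly $\nu\ge(1-1/p)^2$. Consider two good elements, with coordinates $\lambda$ and $\lambda'$, which agree outside the positions $i$ and $j$. Applying \eqref{eq:prod} and \eqref{eq:star} to each of them, with $a'=a$, we get
\[
 z_i^{\lambda_i^2-\lambda_i'^2}=z_j^{\lambda_j'^2-\lambda_j^2}.
\]
If one of these exponents were non-zero in $\FF_p$, then both sides would be non-trivial. Then $z_i$ and $z_j$ would have order $p$ by \eqref{eq:star}, and they would generate the same group. Hence
\begin{equation}\label{eq:signs}
 \lambda_i'=\pm\lambda_i\qquad\text{and}\qquad\lambda_j'=\pm\lambda_j .
\end{equation}
It follows that $\gamma\le4/p^2$. For $p\ge5$ this contradicts \eqref{eq:dens}, because $(p-1)^2>2p$.

Let $p=3$. If $\lambda_l=0$ for all $l\in I\setminus\{i,j\}$, then \eqref{eq:signs} shows that $a$ is good only for $\lambda_i=\lambda_j=0$. So if $|I|=2$, then $\gamma=1/9<8/27\le 2\nu/3$. If $|I|=3$, then $\gamma\le(1+4+4)/27=1/3$. In this case one of the three groups $\gen{z_l}$ differs from both others. Thus $\nu\ge\frac23\cdot\frac89$, and $2\nu/3\ge32/81>1/3$. Both cases contradict \eqref{eq:dens}, and the claim is proved.

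Let $Z$ be the common value of the $\gen{z_i}$. Since $|I|\ge2$, it lies in two different groups $L_i$, so it centralizes all of $L_0,\dots,L_p$. Hence $Z$ centralizes $A$ and has order $p$, and \eqref{eq:prod} shows that $[a,a^b]\in Z$ for all $a\in A$.

If $a$ is bad, then $[a,a^b]$ generates $Z$. The point $\varphi^{-1}(\gen a)$ centralizes $a$ and $b$, and therefore it centralizes $Z$. There are more than $(1-2/p)|A|\ge|A|/p$ bad elements. So $|C_B(Z)|>|B|/p$, that is, $C_B(Z)=B$. We conclude that $Z\le Z(G)$.
\end{proof}

\begin{cor}\label{class3}
The group $G$ is nilpotent of class at most 3.
\end{cor}

\begin{proof}
Apply Proposition~\ref{central} to $(A,B)$ and to $(B,A)$, and then Lemma~\ref{engel} to $G/Z(G)$.
\end{proof}

\section{Spaces of singular symmetric forms}

In this section we show that a form with the properties used in Example~\ref{ex:golay} cannot exist in dimension at most $p+1$. We need the following bound of Serre, which we state for vectors instead of projective points.

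\begin{lemma}[\cite{Se91}]\label{serre}
Let $k\ge2$, and let $h\in\FF_p[X_1,\dots,X_k]$ be non-zero and homogeneous of degree $m$, where $1\le m\le p$. Then $h(w)\ne0$ for at least $(p+1-m)(p-1)p^{k-2}$ vectors $w\in\FF_p^k$.
\end{lemma}

In particular, a non-zero quadratic form on $\FF_p^k$ has fewer than $2p^{k-1}$ zeros. Recall also that for odd $p$, a quadratic form of odd rank has exactly $p^{k-1}$ zeros.

\begin{prop}\label{forms}
Let $p$ be odd, and let $U$ and $W$ be $\FF_p$-spaces of dimension $k$, where $2\le k\le p+1$. Let $w\mapsto M_w$ be a linear map from $W$ to the space of symmetric bilinear forms on $U$. Suppose that there is a bijection $\varphi\colon\PP(W)\to\PP(U)$ with $\varphi(\gen w)\le\rad M_w$ for all $w\ne0$. Then $M_w=0$ for all $w$.
\end{prop}

\begin{proof}
After choosing bases, we regard $M$ as a symmetric $k\times k$ matrix of linear forms in $X_1,\dots,X_k$. Let $r$ be its rank over $\FF_p(X_1,\dots,X_k)$, and suppose that $r\ge1$.

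\emph{Case 1: $r<k$.} Then $r\le p$. The matrix $\Lambda^rM$ of $r\times r$ minors of $M$ is symmetric of rank 1, and its entries are homogeneous of degree $r$. Divide a non-zero column by the greatest common divisor of its entries. This gives a vector $\kappa$ of homogeneous polynomials of a common degree $e$, and
\[
 \Lambda^rM=h\,\kappa\kappa^{\mathsf T}
\]
for some rational function $h$. The entries of $\kappa\kappa^{\mathsf T}$ have no common factor, so $h$ is a polynomial. It is homogeneous of degree $r-2e$.

Let $\Omega$ be the set of all $w\in W$ such that $M_w$ has rank $r$. Then $w\in\Omega$ if and only if $h(w)\kappa(w)\ne0$. For such $w$, the vector $\kappa(w)$ is the Pl\"ucker vector of the column space of $M_w$, and so it determines $\rad M_w$.

If $e=0$, then all $M_w$ with $w\in\Omega$ have the same radical. As $\varphi$ is injective, this gives $|\Omega|\le p^{k-r}$. But Lemma~\ref{serre}, applied to $h$, gives $|\Omega|\ge(p+1-r)(p-1)p^{k-2}>p^{k-r}$.

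Hence $e\ge1$. A non-zero entry of $h\kappa$ has degree $r-e$, which lies between $1$ and $r-1$. So Lemma~\ref{serre} yields
\begin{equation}\label{eq:omega}
 |\Omega|\ge(p+2-r)(p-1)p^{k-2}.
\end{equation}
Let $Y:=\{u\in U\mid M_{w'}(u,u)=0\text{ for all }w'\in W\}$. We show that $\rad M_w\subseteq Y$ for $w\in\Omega$, using the argument of Flanders \cite{Fl62}. Let $u\in\rad M_w$ and $w'\in W$, and let $u_1,\dots,u_r$ be a basis of a complement of $\rad M_w$. For an indeterminate $s$, the form $M_w+sM_{w'}$ has rank at most $r$. So its Gram determinant on $u_1,\dots,u_r,u$ is zero. The coefficient of $s$ in this determinant is $M_{w'}(u,u)\det(M_w(u_i,u_j))$, and the second factor is non-zero. Thus $u\in Y$.

Since $\varphi$ is injective, we obtain $|\Omega|\le|Y|$. If $r\le p-1$, then \eqref{eq:omega} gives
\[
 |\Omega|\ge3(p-1)p^{k-2}\ge2p^{k-1}>|Y|.
\]
If $r=p$, then $Y$ lies in the zero set of a quadratic form of odd rank, and
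\[
 |\Omega|\ge2(p-1)p^{k-2}>p^{k-1}\ge|Y|.
\]
Either way we have a contradiction.

\emph{Case 2: $r=k$.} Now $\Delta:=\det M$ is a non-zero homogeneous polynomial of degree $k$ which vanishes on $W$. By Lemma~\ref{serre} we have $k=p+1$. Reducing $\Delta$ modulo the polynomials $X_i^p-X_i$ gives zero, and comparing coefficients shows that
\[
 \Delta=\sum_{i,j}c_{ij}X_i^pX_j
\]
for a non-zero alternating matrix $c=(c_{ij})$ over $\FF_p$. Hence $\partial\Delta/\partial X_j=(\sum_ic_{ij}X_i)^p$. Over the algebraic closure $\overline{\FF}_p$, the common zeros of these derivatives therefore form a linear subspace whose codimension is the rank of $c$.

The differential of $\Delta$ at $w$ is the map $w'\mapsto\tr(\adj(M_w)M_{w'})$. It vanishes whenever $M_w$ has corank at least 2. The symmetric $k\times k$ matrices of corank at least 2 over $\overline{\FF}_p$ form an irreducible cone. Choosing first a 2-dimensional radical and then a form on the quotient, we see that its dimension is
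\[
 2(k-2)+\binom{k-1}{2}=\binom{k+1}{2}-3 .
\]
By the affine dimension theorem, its preimage under the linear map $w\mapsto M_w$ has codimension at most 3. Thus $c$ has rank at most 3, and hence rank 2. Let $W_0\le W$ be the radical of $c$. It has dimension $k-2>0$.

Let $w\in W\setminus W_0$, and let $u$ span $\varphi(\gen w)$. The differential of $\Delta$ at $w$ is $c(w,\cdot)\ne0$. So $M_w$ has corank 1, and $\adj(M_w)=\alpha uu^{\mathsf T}$ with $\alpha\ne0$. For $w'\in W_0$ we get
\[
 \alpha M_{w'}(u,u)=\tr(\adj(M_w)M_{w'})=c(w,w')=0 .
\]
Letting $w$ vary, we see that the quadratic form of $M_{w'}$ has at least $p^k-p^{k-2}>2p^{k-1}$ zeros. Therefore $M_{w'}=0$ for all $w'\in W_0$.

Finally, take $w\in W\setminus W_0$ and $0\ne w'\in W_0$. Then $M_{w+w'}=M_w$ has corank 1, so $\varphi(\gen{w+w'})=\varphi(\gen w)$. This contradicts the injectivity of $\varphi$.
\end{proof}

\section{Class at most two}\label{sec:final}

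It remains to combine the preceding results.

\begin{proof}[Proof of Theorem~\ref{pairs}]
Put $G:=\gen{A,B}$. We may assume that $A\ne1$. In both cases $A$ and $B$ then have odd order.

Suppose that (a) holds. We apply Proposition~\ref{fewgens} to $(A,B)$ and to $(B,A)$. This gives $[a,a^b]=1=[b,b^a]$ for all $a\in A_q$ and $b\in B_{q'}$, where $q$ and $q'$ are arbitrary primes. So $[a,b]$ commutes with $a$ and $b$, and its order divides the orders of both. In particular $[A_q,B_{q'}]=1$ if $q\ne q'$. Hence $G$ is the product of the subgroups $\gen{A_q,B_q}$, and these centralize each other. Each of them has class at most 2 by Lemma~\ref{engel}.

Suppose that (b) holds. If $k=1$, then $G$ is abelian, so let $k\ge2$. By Corollary~\ref{class3}, the subgroup $C:=[[G,G],G]$ is central, and the triple commutator is multiplicative in each argument. As $G$ is generated by elements of order $p$, the group $C$ is elementary abelian. Let $\theta\colon C\to\FF_p$ be a homomorphism, and put
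\[
 M_b(a,a'):=\theta([b,a,a'])\qquad(b\in B,\ a,a'\in A).
\]
The Hall--Witt identity gives $[b,a,a']\,[a,a',b]\,[a',b,a]=1$. Since $[a,a']=1$, it follows that $[b,a,a']=[b,a',a]$. Thus $b\mapsto M_b$ is a linear map from $B$ to the space of symmetric bilinear forms on $A$. The bijection $\varphi$ of Lemma~\ref{points} satisfies $\varphi(\gen b)\le\rad M_b$, so all $M_b$ vanish by Proposition~\ref{forms}.

As $\theta$ was arbitrary, $A$ centralizes every commutator $[b,a]$. By symmetry so does $B$. Hence $G/Z(G)$ is abelian.
\end{proof}

\end{document}
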